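\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Random VC classes and the Zarankiewicz problem]{Random Vapnik-Chervonenkis classes and the Zarankiewicz problem}
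\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Yaacov proved that an average of uniformly dependent functions is dependent, whence Keisler's randomisation preserves dependence. We prove a quantitative form of this theorem in every arity, at the optimal scale. For $k,d\geq2$, an average of relations of $VC_k$ dimension less than $d$ shatters with gap $\eps$ only cubes of side $O(\eps^{-d^{k-1}})$. More exactly, a bound $O(\eps^{-\gamma})$ holds if and only if the Tur\'an number of the complete $k$-partite hypergraph $K_{d,\ldots,d}$ is $O(n^{k-1/\gamma})$.
\end{abstract}

\maketitle

In this paper we ask how much shattering can be created by taking an average, and show that the answer is governed by a classical problem of extremal combinatorics.

The question comes from model theory. To a theory $T$ one associates its randomisation $T^R$, the continuous theory of random variables in models of $T$ \cite{Keisler,BYK}. Ben Yaacov \cite{BY} proved that $T^R$ is dependent whenever $T$ is. At the heart of his proof is the theorem that the expectation $\bE[\varphi]$ of a uniformly dependent family of functions $\varphi_\omega\colon X\times Y\to[0,1]$ is dependent. Dependence is detected by the mean width, and the mean width is not increased by averaging.

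This theorem has since been developed in two directions. The first is quantitative. Anderson and Benedikt \cite{AB} obtained explicit bounds for expectation classes. The relation between shattering and mean width is now known at the optimal scale and with the optimal rate: see Alon, Hanneke, Moran and Waknine \cite{AHMW}, following Aiyer et al.\ \cite{AMMSW}, and Zou \cite{Zou} for fuzzy sets.

The second direction is that of higher arity. Here $X=X_1\times\cdots\times X_k$, and one only forbids the shattering of large \emph{boxes}. This is Shelah's $k$-dependence, or finite $VC_k$ dimension \cite{CPT}. Chernikov and Towsner \cite{CT} proved that it too is preserved by averaging, using Ramsey theory and exchangeability. Recently Anderson and Towsner \cite{AT} developed Rademacher complexity in higher arity and applied it to expectations.

We supply the rate for $k\geq2$. Fix $2\leq s_1\leq\cdots\leq s_k$ and let $s=s_1\cdots s_{k-1}$. Assume that no $\varphi_\omega$ shatters, with gap $\eta$, a box having these sides in some order, and that $\bE[\varphi]$ shatters a cube of side $n$ with gap $\eps$. We prove (Theorem~\ref{thm:Main}) that
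\begin{gather}
\label{eq:Intro}
\eps\leq\eta+C(1-\eta)\,n^{-1/s},
\end{gather}
where $C$ depends only on the $s_i$. For relations one may take $\eta=0$. On the other hand, any gap below $\eta+(1-\eta)z(n)/n^k$ can occur, where $z(n)$ is the largest size of a subset of $[n]^k$ containing no such box. Thus \eqref{eq:Intro} is optimal, up to the value of $C$, whenever the K\H{o}v\'ari--S\'os--Tur\'an--Erd\H{o}s bound $z(n)=O(n^{k-1/s})$ is. This is the case for $2\times2$ and $3\times3$ boxes, and in every arity once $s_k$ is large. For all other shapes as well, the two problems admit exactly the same power bounds (Corollary~\ref{cor:Equivalence}).

To the best of our knowledge, the best rate available so far is the one obtained by counting traces. For relations, the Sauer--Shelah lemma of \cite{CPT} and the mean width argument give $\eps=O(n^{-1/(2s)}\sqrt{\log n})$. In other words the side $n$ is at most about $\eps^{-2s}$, where we obtain $\eps^{-s}$. Our proof also covers $k=1$, and so contains Ben Yaacov's theorem, but we claim no novelty in that case, nor do we try to optimise $C$.

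Counting loses a square root because it treats all traces as being far apart. In fact a set of bounded $VC_k$ dimension is nearly determined by a few of its slices. A qualitative statement of this kind is the packing lemma of \cite{CT}. We prove a polynomial version by running the one-inclusion predictor of \cite{HLW} on random cubes. Hypergraph containers then remove the logarithmic factors, and a matching argument yields the coefficient $1$ in front of $\eta$.

\smallskip

Section~\ref{sec:Facts} gathers the facts we need regarding boxes and mean width.

In Section~\ref{sec:Containers} we construct containers for classes of fuzzy sets, and in Section~\ref{sec:Slabs} we use them, together with prediction, to bound the width of classes which are only slightly fuzzy.

The restriction on fuzziness is lifted in Section~\ref{sec:Width}, which contains the main estimate.

The theorem on averages and its converse are deduced in Section~\ref{sec:Random}, and are translated to randomised theories in Section~\ref{sec:Theories}.

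\section{Facts regarding boxes and mean width}
\label{sec:Facts}

We fix $k\geq1$ and a \emph{shape} $\bar s=(s_1,\ldots,s_k)$ with $2\leq s_1\leq\cdots\leq s_k$. Let
\begin{gather*}
s=s_1\cdots s_{k-1},\qquad \ell=s_1\cdots s_k,\qquad \mu=\frac{\ell-1}{\sum_i(s_i-1)},
\end{gather*}
so $s=\mu=1$ when $k=1$.

A product $A_1\times\cdots\times A_k$ is an \emph{$\bar s$-box} if $(|A_1|,\ldots,|A_k|)$ is a permutation of $\bar s$, and a \emph{cube of side $n$} if $|A_i|=n$ for all $i$. A set is \emph{free} if it contains no $\bar s$-box. Let $z(m,n)$ be the largest size of a free subset of the \emph{slab} $[m]\times[n]^{k-1}$, and let $z(n)=z(n,n)$. The position of the short side of the slab is immaterial.

\begin{lem}
\label{lem:Density}
Let $F$ be a non-empty subset of an $\bar s$-box, whose $k$ projections have sizes $f_1,\ldots,f_k$. Then $|F|-1\leq\mu\sum_i(f_i-1)$.

Moreover, $\mu<s$ if $k\geq2$, and $\mu\geq2$ unless $k=1$ or $k=s_1=2$.
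\end{lem}
\begin{proof}
The ratio $(\prod f_i-1)/\sum(f_i-1)$, where defined, is non-decreasing in each $f_i$. Indeed, raising $f_1$ by one adds $1$ to the denominator and $P=\prod_{i>1}f_i$ to the numerator, and the ratio is at most $P$ since $P-1\leq P\sum_{i>1}(f_i-1)$. As $|F|\leq\prod f_i$, the first assertion follows.

If $k\geq2$ then $\sum(s_i-1)\geq s_k$, so $\mu<s$. The last assertion follows from monotonicity, since the ratio is $2$ at $(3,3)$ and $(2^k-1)/k$ at $(2,\ldots,2)$.
\end{proof}

Let $K_{\bar s}$ be the complete $k$-partite $k$-uniform hypergraph with parts of sizes $s_i$. Passing to a random $k$-partition, we see that $k!\,k^{-k}\ex(n,K_{\bar s})\leq z(n)\leq\ex(kn,K_{\bar s})$. The known estimates for Tur\'an numbers therefore read as follows.

\begin{fct}
\label{fct:Zarankiewicz}
Let $k\geq2$.
\begin{enumerate}
\item $z(n)=O(n^{k-1/s})$ \cite{KST,Erdos}.
\item $z(n)=\Theta(n^{k-1/s})$ if $k=2$ and $s_1\leq3$ \cite{Brown}, if $k=2$ and $s_2>(s_1-1)!$ \cite{ARS}, and if $s_k$ is large enough in terms of $s_1,\ldots,s_{k-1}$ \cite{MYZ}.
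\item $z(n)=\Omega\big(n^{k-1/\mu}(\log n)^{1/(\ell-1)}\big)$ \cite{BB}.
\end{enumerate}
\end{fct}

Only the first item enters the proof of \eqref{eq:Intro}.

\begin{dfn}
Let $X=X_1\times\cdots\times X_k$, $Q\subseteq[0,1]^X$ and $\eps>0$. We say that $Q$ \emph{$\eps$-shatters} a finite set $F\subseteq X$ if there are reals $(r_x)_{x\in F}$ such that for every $\sigma\in\{\pm1\}^F$ some $q\in Q$ satisfies
\begin{gather*}
\sigma_x=1\Longrightarrow q(x)\geq r_x+\eps,\qquad \sigma_x=-1\Longrightarrow q(x)\leq r_x.
\end{gather*}
It does so \emph{evenly} if the $r_x$ can be taken all equal. We say that $Q$ is \emph{$(\bar s,\eta)$-dependent} if it evenly $\eta$-shatters no $\bar s$-box.

The same terms apply to a function $\varphi\colon X\times Y\to[0,1]$ through the class $\varphi^Y=\{\varphi(\cdot,y)\colon y\in Y\}$. We call $\varphi$ \emph{$k$-dependent} if for every $\eta>0$ it is $(\bar s,\eta)$-dependent for some $\bar s$.
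\end{dfn}

Our hypotheses will only exclude even shattering, while our conclusions will exclude all shattering. We identify a relation with its characteristic function, and call it \emph{$(\bar s,0)$-dependent} if it shatters no $\bar s$-box in the usual sense. It is then $(\bar s,\eta)$-dependent for all $\eta>0$. For $\bar s=(d,\ldots,d)$ this says that its $VC_k$ dimension is less than $d$.

From now on $U=[n]^k$, $N=n^k$, and $\sigma$ is uniformly distributed in $\{\pm1\}^U$. We normalise the (Rademacher) \emph{mean width} of a non-empty $Q\subseteq[0,1]^U$ as
\begin{gather*}
w(Q)=\frac2N\,\bE\Big[\sup_{q\in Q}\langle\sigma,q\rangle\Big]\in[0,1].
\end{gather*}

Two standard inequalities will be used (see \cite{BLM}). If $\cY\subseteq\mathbb R^U$ is finite and non-empty then
\begin{gather}
\label{eq:Maximal}
\bE\Big[\max_{y\in\cY}\langle\sigma,y\rangle\Big]\leq\max_{y\in\cY}\|y\|_2\sqrt{2\log|\cY|}.
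\end{gather}
If in addition $\cY\subseteq\{\pm1\}^U$, then $\Var\big(\max_{y\in\cY}\langle\sigma,y\rangle\big)\leq N$ by the Efron--Stein inequality.

Finally, let $\binom{b}{\leq v}$ denote the number of subsets of $[b]$ of size at most $v$. For every real $v>0$,
\begin{gather}
\label{eq:Binomial}
\log\binom{b}{\leq v}\leq v\log(e+eb/v).
\end{gather}
By the Sauer--Shelah lemma, a family of subsets of $[b]$ which shatters no set of size greater than $v$ has at most $\binom{b}{\leq v}$ members.

\section{Fuzzy sets and their containers}
\label{sec:Containers}

A \emph{fuzzy subset} of $U$, in the sense of \cite{BY}, may be viewed as a partial function $c$ from $U$ to $\{\pm1\}$, which we identify with its graph. Two fuzzy sets are \emph{compatible} if they agree on their common domain.

Fix for every $\bar s$-box $K\subseteq U$ a \emph{forbidden pattern} $\pi_K\in\{\pm1\}^K$. Call $c$ \emph{admissible} if it contains no $\pi_K$. Any class of fuzzy sets which shatters no $\bar s$-box consists of admissible sets, for a suitable choice of patterns. Restrictions of admissible sets are admissible. For $F\subseteq U$, the class $\cA_F$ of admissible sets with domain exactly $F$ shatters only free sets.

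\begin{conv}
\label{conv:Z}
Up to and including Theorem~\ref{thm:Agreement} we fix reals $\gamma\geq2$, $\beta$ and $A$ with $\gamma>\mu$ and $1/\gamma<\beta\leq1$. We assume that $0<\rho\leq1$ is such that for all $1\leq m\leq n$:
\begin{gather}
\label{eq:Z1}
z(m)\leq\rho\,(n/m)^{1/\gamma}m^k,\\
\label{eq:Z2}
z(m,n)\leq A\big(n^{k-1}+(m/n)^\beta\rho N\big).
\end{gather}
The letter $C$ denotes constants depending only on $\bar s,\gamma,\beta,A$, which may change from one occurrence to the next.
\end{conv}

Taking $m=1$ in \eqref{eq:Z1} we get
\begin{gather}
\label{eq:Rho}
n\rho^2\geq n\rho^\gamma\geq1.
\end{gather}

We use the container lemma of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST} in the following form.

\begin{fct}[{\cite[Lemma~2.1]{NP}}]
\label{fct:Containers}
For all $\ell$ and $L>0$ there is $\delta>0$ with the following property. Let $0<\tau\leq1$, and let $\nu$ be a probability measure on the edges of an $\ell$-uniform hypergraph with finite vertex set $V$. Assume that for every non-empty $J\subseteq V$, the edges containing $J$ have total measure at most $L\tau^{|J|-1}/|V|$.

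Then for every independent set $I$ there are $J\subseteq I$ and $W\subseteq V$, with $W$ depending only on $J$, such that
\begin{gather*}
|J|\leq\ell\tau|V|,\qquad|W|\leq(1-\delta)|V|,\qquad I\subseteq W\cup J.
\end{gather*}
\end{fct}

Ferber, McKinley and Samotij \cite{FMS} count free sets by combining containers with a supersaturation argument on random subsets. We follow their scheme, taking as vertices the \emph{signed} points. For us a container is a fuzzy set $g$, not necessarily admissible, and its size is that of $B_g=U\setminus\dom g$. Let $\kappa=(\gamma/\mu-1)/2>0$, and let $\delta$ be given by Fact~\ref{fct:Containers} for $L=4\ell$.

\begin{lem}
\label{lem:Step}
Let $g$ be a fuzzy set with $|B_g|=\lambda\rho N$, where $\lambda>2$. Then there are at most $\exp(C\lambda^{-\kappa}\rho N)$ extensions $g'$ of $g$, each with $|B_{g'}|\leq(1-\delta)|B_g|$, such that every admissible set compatible with $g$ is compatible with one of them.
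\end{lem}
\begin{proof}
Write $B=B_g$, and let $m=\lceil n(2/\lambda)^\gamma\rceil\leq n$ and $p=m/n$. Since $\lambda\leq1/\rho$, by \eqref{eq:Rho} we have $(2/\lambda)^\gamma\leq p\leq2(2/\lambda)^\gamma$. By \eqref{eq:Z1}, $z(m)\leq|B|p^k/2$.

Let $H\subseteq U$ be a uniformly random cube of side $m$, and let $\cM$ be a maximal family of disjoint $\bar s$-boxes in $B\cap H$. What remains of $B\cap H$ is free, so
\begin{gather*}
M:=\bE\big[|\cM|\big]\geq\frac{|B|p^k-z(m)}{\ell}\geq\frac{|B|p^k}{2\ell}.
\end{gather*}
Consider the hypergraph on $V=B\times\{\pm1\}$ whose edges are the $\pi_K$ with $K\subseteq B$, equipped with the probability measure $\nu(\pi_K)=\bP[K\in\cM]/M$.

Suppose that $J\neq\varnothing$ is contained in an edge, and let $f_1,\ldots,f_k$ be the sizes of the projections of $F=\dom J$. At most one member of $\cM$ contains $F$, and none does unless $F\subseteq H$. By Lemma~\ref{lem:Density}, the edges containing $J$ have measure at most
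\begin{gather*}
\frac{p^{\sum f_i}}{M}\leq\frac{4\ell}{|V|}\,p^{\sum(f_i-1)}\leq\frac{4\ell}{|V|}\,\tau^{|J|-1},\qquad\text{where }\tau=p^{1/\mu}.
\end{gather*}

Now let $c$ be admissible and compatible with $g$. Then $I=c|_B$ is independent, so Fact~\ref{fct:Containers} yields $J$ and $W$. Extend $g$ by $J$. At every remaining point $x\in B$ for which $W$ contains at most one of $(x,\pm1)$, extend it further by that sign, or by $1$ if there is none. The resulting $g'$ depends only on $J$, is compatible with $c$, and satisfies $|B_{g'}|\leq|W|/2\leq(1-\delta)|B|$.

Since $\tau$ is within a constant factor of $\lambda^{-\gamma/\mu}$, by \eqref{eq:Binomial} the logarithm of the number of possible $J$ is at most $C\lambda^{1-\gamma/\mu}\rho N\log\lambda\leq C\lambda^{-\kappa}\rho N$.
\end{proof}

\begin{prp}
\label{prp:Containers}
For every $\Lambda\geq2$ there is a family $\cG$ of fuzzy sets such that $\log|\cG|\leq C\Lambda^{-\kappa}\rho N$, $|B_g|\leq\Lambda\rho N$ for all $g\in\cG$, and every admissible set is compatible with a member of $\cG$.
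\end{prp}
\begin{proof}
Start with $g=\varnothing$ and apply Lemma~\ref{lem:Step} as long as $|B_g|>\Lambda\rho N$. This produces a finite tree, and we let $\cG$ be its set of leaves. Their number is at most the maximum, over all branches, of the product of the numbers of children along the branch. Along a branch the parameter $\lambda$ shrinks by a factor of $1-\delta$ or less at each step, and exceeds $\Lambda$ at every inner node. Thus $\sum\lambda^{-\kappa}\leq C\Lambda^{-\kappa}$.
\end{proof}

Taking $\Lambda=2$ and completing each container in all possible ways, we obtain a disambiguation in the sense of \cite{AHHM}.

\begin{cor}
\label{cor:Disambiguation}
There is $\cD\subseteq\{\pm1\}^U$ with $\log|\cD|\leq C\rho N$ such that every admissible set extends to a member of $\cD$.
\end{cor}

We fix such a family $\cD$. By \eqref{eq:Maximal} its width is $O(\sqrt\rho)$, and it remains to get rid of the square root.

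\section{Recovering a fuzzy set from a few slabs}
\label{sec:Slabs}

The following is due to Haussler, Littlestone and Warmuth. It was applied to packing numbers by Haussler \cite{Haussler}, and to fuzzy sets by Bartlett and Long \cite{BL}.

\begin{fct}[\cite{HLW}]
\label{fct:Orientation}
Let $F$ be finite, and assume that $\mathcal F\subseteq\{\pm1\}^F$ shatters no set of size greater than $v$. Join two members of $\mathcal F$ when they differ at exactly one point. Then this graph can be oriented so that all out-degrees are at most $v$.
\end{fct}

For every $F\subseteq U$ fix such an orientation of $\cA_F$, with $v$ the largest size of a free subset of $F$. Given a fuzzy set $c$ and $x\notin\dom c$, define a prediction $P(c,x)\in\{\pm1\}$ as follows. If exactly one extension of $c$ to $x$ is admissible, predict its value at $x$. If both are, they form an edge, and we predict the value at $x$ of the head of this edge. If neither is, predict $1$. Then for $c\in\cA_F$,
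\begin{gather}
\label{eq:LeaveOneOut}
\big|\{x\in F\colon P(c|_{F\setminus\{x\}},x)\neq c(x)\}\big|
\end{gather}
is the out-degree of $c$. In particular it is at most $z(m)$ whenever $F$ lies in a cube of side $m$.

Given $1\leq m\leq n$, choose $R_1,\ldots,R_k\subseteq[n]$ of size $m-1$, uniformly and independently. Let
\begin{gather*}
R=\{x\in U\colon x_i\in R_i\text{ for some }i\}.
\end{gather*}
This is a union of $k$ slabs, and $\bP[x\in R]\leq km/n$ for every $x$.

\begin{lem}
\label{lem:Prediction}
To every admissible $c$ one can associate $\hat c\in\{\pm1\}^U$, depending only on the $R_i$ and on $c|_R$, such that the expected number of $x\in\dom c$ with $\hat c(x)\neq c(x)$ is at most $Nz(m)/m^k$.
\end{lem}
\begin{proof}
On $R$ let $\hat c$ agree with $c$ where the latter is defined, and be $1$ elsewhere. For $x\notin R$ the set $H_x=\prod_i(R_i\cup\{x_i\})$ is a cube of side $m$, and $H_x\setminus\{x\}\subseteq R$. Let $\hat c(x)=P(c|_{H_x\setminus\{x\}},x)$.

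The map $(R_1,\ldots,R_k,x)\mapsto(H_x,x)$, defined for $x\notin R$, is a bijection onto the set of pairs consisting of a cube of side $m$ and one of its points. By \eqref{eq:LeaveOneOut}, each cube has at most $z(m)$ points at which an error is made. Hence a proportion of at most $z(m)/m^k$ of these pairs give an error.
\end{proof}

Say that $y\in\{\pm1\}^U$ is \emph{$u$-admissible} if it becomes admissible after deleting at most $u$ points from its domain. Distances in $\{\pm1\}^U$ are Hamming distances.

\begin{lem}
\label{lem:Packing}
Let $\rho N\leq u\leq r\leq N$, and write $r=\lambda\rho N$. Let $\cP$ be a non-empty family of $u$-admissible functions at pairwise distances greater than $10r$. Then
\begin{gather*}
\log|\cP|\leq C\big(u\lambda^{-\beta\gamma}\log(e\lambda)+\rho^2N\log(eN/r)\big).
\end{gather*}
\end{lem}
\begin{proof}
For $y\in\cP$ choose an admissible $c_y\subseteq y$ missing at most $u$ points. Apply Proposition~\ref{prp:Containers} with $\Lambda=2\lambda^{\gamma/\kappa}$. Then $\log|\cG|\leq C\lambda^{-\gamma}\rho N\leq Cu\lambda^{-\beta\gamma}$, so we may assume that all the $c_y$ are compatible with a single $g\in\cG$. Let $B=B_g$ and $c'_y=c_y|_B$.

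Let $m=\lceil n\lambda^{-\gamma}\rceil$. Since $1\leq\lambda\leq1/\rho$, by \eqref{eq:Rho} we have $m\leq n$ and $\lambda^{-\gamma}\leq m/n\leq2\lambda^{-\gamma}$. By \eqref{eq:Z1}, $Nz(m)/m^k\leq r$. Choose $R$ at random as above. For each $y$, by Markov's inequality, each of the following fails with probability at most $1/4$:
\begin{enumerate}
\item $\widehat{c'_y}$ disagrees with $c'_y$ at no more than $4r$ points.
\item $|R\setminus\dom c_y|\leq4kum/n$.
\item $b:=|R\cap B|\leq4k|B|m/n$.
\end{enumerate}
Fix a choice of the $R_i$ for which all three hold for at least a quarter of the members of $\cP$, and call these members good.

A good $y$ is at distance at most $4r+u\leq5r$ from the function which equals $g$ outside $B$ and $\widehat{c'_y}$ on $B$. Therefore distinct good $y$ have distinct restrictions $c'_y|_R$, and it suffices to count these.

Let $v=n^{k-1}+u\lambda^{-\beta\gamma}$. The domain $F$ of such a restriction is obtained by removing at most $4kum/n\leq Cv$ points from $R\cap B$. Given $F$, the class $\cA_F$ shatters only free subsets of $R$, and these have size at most $kz(m,n)\leq Cv$ by \eqref{eq:Z2}. By the Sauer--Shelah lemma and \eqref{eq:Binomial},
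\begin{gather*}
\log(|\cP|/4)\leq2\log\binom{b}{\leq Cv}\leq Cv\log(e+eb/v).
\end{gather*}
We have two bounds for $b/v$. Since $b\leq kmn^{k-1}$, it is at most $km$. Since $b\leq8k\Lambda\rho N\lambda^{-\gamma}$, it is at most $8k\Lambda$. Using one for each summand of $v$, we get
\begin{gather*}
\log|\cP|\leq C\big(n^{k-1}\log(em)+u\lambda^{-\beta\gamma}\log(e\lambda)\big).
\end{gather*}
Finally, $m\leq2n\rho^\gamma(N/r)^\gamma$, so \eqref{eq:Rho} gives $\log(em)\leq Cn\rho^2\log(eN/r)$.
\end{proof}

\begin{prp}
\label{prp:Chaining}
Let $u\geq\rho N$, and let $\cY\subseteq\cD$ be a non-empty family of $u$-admissible functions. Then
\begin{gather*}
\bE\Big[\max_{y\in\cY}\langle\sigma,y\rangle\Big]\leq C\sqrt{u\rho N}.
\end{gather*}
\end{prp}
\begin{proof}
We use Dudley's chaining \cite{Dudley}. Let $r_j=2^ju$, and let $h\geq0$ be least such that $10r_h\geq N$. For $0\leq j\leq h$ let $\cP_j\subseteq\cY$ be a maximal family at pairwise distances greater than $10r_j$. Thus $\cP_h$ is a singleton. Let $\cP_{-1}=\cY$, and send each member of $\cP_{j-1}$ to a member of $\cP_j$ at distance at most $10r_j$.

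Every $y\in\cY$ is then the sum of the member of $\cP_h$ and of $h+1$ differences. The $j$th difference has Euclidean norm at most $2\sqrt{10r_j}$ and takes at most $|\cP_{j-1}|$ values. By \eqref{eq:Maximal}, the expectation to be bounded is at most
\begin{gather*}
C\sqrt{u\log|\cD|}+C\sum_{0\leq j<h}\sqrt{r_j\log|\cP_j|}.
\end{gather*}
The first term is at most $C\sqrt{u\rho N}$. Let $\lambda_j=r_j/(\rho N)\geq2^j$. By Lemma~\ref{lem:Packing} the second term is at most
\begin{gather*}
C\sqrt{u\rho N}\sum_{j<h}\sqrt{\lambda_j^{1-\beta\gamma}\log(e\lambda_j)}
+C\rho N\sum_{j<h}\sqrt{\frac{r_j}N\log\frac{eN}{r_j}}.
\end{gather*}
The first sum is bounded because $\beta\gamma>1$. The second is bounded because the $r_j/N$ form a geometric progression in $(0,1]$. Since $\rho N\leq\sqrt{u\rho N}$, we are done.
\end{proof}

\section{The mean width of a dependent class}
\label{sec:Width}

A member of $\cD$ need not be close to admissible. However, if it is far from admissible then it contains many disjoint forbidden patterns, and a random $\sigma$ reproduces a fixed proportion of them. This loss will pay for the factor $\sqrt u$ in Proposition~\ref{prp:Chaining}.

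\begin{thm}
\label{thm:Agreement}
Let $a(\sigma)$ be the largest size of an admissible restriction of $\sigma$. Under Convention~\ref{conv:Z},
\begin{gather*}
\bE[a(\sigma)]\leq N/2+C\rho N.
\end{gather*}
\end{thm}
\begin{proof}
For each $y\in\cD$ fix a maximal family of disjoint $\bar s$-boxes $K$ such that $y|_K=\pi_K$, and let $t_y$ be their number. By maximality $y$ is $\ell t_y$-admissible. Let $Z_y$ be the number of boxes in this family on which $\sigma$ coincides with $y$. It is binomial with parameters $t_y$ and $p=2^{-\ell}$.

Let $c\subseteq\sigma$ be admissible, and extend it to $y\in\cD$. Its domain lies in the set where $\sigma=y$, and it misses a point in each of the $Z_y$ boxes just counted. Therefore
\begin{gather*}
a(\sigma)-\frac N2\leq\frac12\max_{y\in\cD}\big(\langle\sigma,y\rangle-pt_y\big)+\max_{y\in\cD}\Big(\frac{pt_y}2-Z_y\Big).
\end{gather*}
We have $\bE[e^{-Z_y}]=\big(1-p(1-1/e)\big)^{t_y}\leq e^{-pt_y/2}$. By Jensen's inequality the second maximum has expectation at most $\log|\cD|\leq C\rho N$.

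For the first maximum, let $u_j=2^j\rho N$ and $\theta=p/(4\ell)$. Let $\cD_j$ consist of those $y\in\cD$ for which $j\geq0$ is least such that $\ell t_y\leq u_j$. For such $y$ we have $pt_y\geq2\theta u_j-\rho N$. When $\cD_j\neq\varnothing$, let $W_j=\max_{y\in\cD_j}\langle\sigma,y\rangle$. By Proposition~\ref{prp:Chaining},
\begin{gather*}
\bE[W_j]\leq C\sqrt{u_j\rho N}\leq\theta u_j+C\rho N.
\end{gather*}
Consequently
\begin{gather*}
\max_{y\in\cD}\big(\langle\sigma,y\rangle-pt_y\big)\leq C\rho N+\sum_j\big(W_j-\bE[W_j]-\theta u_j\big)_+.
\end{gather*}
Now $(\xi-\zeta)_+\leq\xi^2/(4\zeta)$ for $\zeta>0$, and $\Var(W_j)\leq N$. The expectation of the sum is thus at most $\sum_jN/(4\theta u_j)\leq1/(2\theta\rho)$, which is at most $C\rho N$ by \eqref{eq:Rho}.
\end{proof}

We now drop Convention~\ref{conv:Z} and pass from fuzzy sets to functions by integrating over the threshold. Let
\begin{gather*}
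\rho_\gamma(n)=\max_{1\leq m\leq n}\Big(\frac mn\Big)^{1/\gamma}\frac{z(m)}{m^k}.
\end{gather*}

\begin{thm}
\label{thm:Width}
Let $0<\eta<1$, and let $Q\subseteq[0,1]^U$ be non-empty and $(\bar s,\eta)$-dependent. Then:
\begin{enumerate}
\item $w(Q)\leq\eta+C_{\bar s}(1-\eta)\,n^{-1/\max(2,s)}$.
\item $w(Q)\leq\eta+C_{\bar s,\gamma}(1-\eta)\,\rho_\gamma(n)$ for every $\gamma>\max(2,\mu)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $Q$ is finite. We first show that $w(Q)\leq\eta+C(1-\eta)\rho$ whenever Convention~\ref{conv:Z} holds.

For $t\in[0,1-\eta]$ and $q\in Q$, let $q^t$ be the fuzzy set equal to $1$ where $q\geq t+\eta$ and to $-1$ where $q\leq t$. By hypothesis, for each $t$ we can choose forbidden patterns making all the $q^t$ admissible. Let $a_t(\sigma)=\max_{q\in Q}|q^t\cap\sigma|$. By Theorem~\ref{thm:Agreement}, $\bE[a_t(\sigma)]\leq N/2+C\rho N$.

The set of $t$ for which $q^t(x)=1$ has measure at least $q(x)-\eta$, and the set of $t$ for which $q^t(x)=-1$ has measure at least $1-q(x)-\eta$. Summing over $x$, we get for every $q\in Q$:
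\begin{gather*}
\int_0^{1-\eta}a_t(\sigma)\,dt\geq\sum_{x\in U}\Big(\frac12-\eta+\sigma_x\big(q(x)-\tfrac12\big)\Big).
\end{gather*}
Take the maximum over $q$ and then the expectation. This yields
\begin{gather*}
(1-\eta)\Big(\frac12+C\rho\Big)\geq\frac12-\eta+\frac{w(Q)}2,
\end{gather*}
that is to say $w(Q)\leq\eta+2C(1-\eta)\rho$.

For (ii) take $\rho=\rho_\gamma(n)\leq1$, so \eqref{eq:Z1} holds by definition. A slab is covered by $(2n/m)^{k-1}$ or fewer cubes of side $m$, whence $z(m,n)\leq2^{k-1}(m/n)^{1-1/\gamma}\rho N$. This is \eqref{eq:Z2} with $\beta=1-1/\gamma$, which exceeds $1/\gamma$ since $\gamma>2$.

If $s\geq3$, then (i) follows from (ii) with $\gamma=s$, by Lemma~\ref{lem:Density} and Fact~\ref{fct:Zarankiewicz}(i). Otherwise $k=1$ or $k=s_1=2$. In both cases $\mu<2$, and we claim that
\begin{gather*}
z(m,n)\leq s_k\big(n^{k-1}+mn^{k-3/2}\big).
\end{gather*}
This is clear if $k=1$. If $k=s_1=2$, consider a free subset of $[m]\times[n]$ of size $f\geq n$. Any two of the $m$ rows share fewer than $s_2$ columns, so by convexity $f(f/n-1)\leq s_2m^2$, and $f\leq n+m\sqrt{s_2n}$. This proves the claim.

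Thus Convention~\ref{conv:Z} holds with $\gamma=2$, $\beta=1$, $A=s_k$ and $\rho=2s_kn^{-1/2}$, provided that $\rho\leq1$. If $\rho>1$ the assertion follows from $w(Q)\leq1$.
\end{proof}

\section{Random relations and functions}
\label{sec:Random}

Let $\Omega$ be a probability space and $X=X_1\times\cdots\times X_k$. A family of functions $\varphi_\omega\colon X\times Y\to[0,1]$, $\omega\in\Omega$, is \emph{measurable} if each map $\omega\mapsto\varphi_\omega(x,y)$ is. Its expectation $\bE[\varphi]\colon X\times Y\to[0,1]$ is defined pointwise.

\begin{dfn}
For $0\leq\eta<1$, let $\eps_{\bar s}(n,\eta)$ be the supremum of all $\eps$ such that the expectation of some measurable family of $(\bar s,\eta)$-dependent functions (relations, if $\eta=0$) $\eps$-shatters a cube of side $n$.
\end{dfn}

\begin{thm}
\label{thm:Main}
For all $n\geq1$ and $0\leq\eta<1$,
\begin{gather*}
\frac{z(n)}{n^k}\leq\frac{\eps_{\bar s}(n,\eta)-\eta}{1-\eta}\leq C_{\bar s}\,n^{-1/\max(2,s)}.
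\end{gather*}
Moreover, for every $\gamma>\max(2,\mu)$ the upper bound may be replaced with $C_{\bar s,\gamma}\,\rho_\gamma(n)$.
\end{thm}
\begin{proof}
For the upper bounds we argue as in \cite{BY} (see also \cite{AB,AT}). We may assume that $\eta>0$, since the case of relations follows by letting $\eta\to0$. Say that $\bE[\varphi]$ $\eps$-shatters a cube, which we identify with $U$, and let $y_\sigma\in Y$ witness the pattern $\sigma$. Then
\begin{gather*}
\sigma_x\,\bE[\varphi](x,y_\sigma)\geq\sigma_xr_x+\eps\,\frac{1+\sigma_x}2.
\end{gather*}
Sum over $x$, average over $\sigma$, and exchange this finite average with the one over $\omega$:
\begin{gather*}
\eps\leq\bE_\omega\Big[\frac2N\,\bE_\sigma\big[\langle\sigma,\varphi_\omega(\cdot,y_\sigma)\rangle\big]\Big]\leq\sup_\omega w\big(\varphi_\omega^Y|_U\big).
\end{gather*}
Theorem~\ref{thm:Width} now applies.

For the lower bound, identify $U$ with the group $(\mathbb Z/n\mathbb Z)^k$ and let $Z\subseteq U$ be free, of size $z(n)$. Let $\Omega=U$ with the uniform measure, and let $Y$ be the power set of $U$. Take $0\leq\eta'<\eta$, or $\eta'=0$ if $\eta=0$, and define
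\begin{gather*}
\varphi_\omega(x,y)=
\begin{cases}
1&x\in y,\ x\in Z+\omega,\\
\eta'&x\in y,\ x\notin Z+\omega,\\
0&x\notin y.
\end{cases}
\end{gather*}
Any set which $\varphi_\omega$ shatters with gap greater than $\eta'$ lies in the free set $Z+\omega$, so $\varphi_\omega$ is $(\bar s,\eta)$-dependent. On the other hand, $\bE[\varphi](x,y)$ equals $\eta'+(1-\eta')z(n)/n^k$ if $x\in y$, and $0$ otherwise. Let $\eta'$ tend to $\eta$.
\end{proof}

\begin{cor}
\label{cor:Sharp}
In each of the cases listed in Fact~\ref{fct:Zarankiewicz}(ii),
\begin{gather*}
\eps_{\bar s}(n,\eta)=\eta+\Theta\big((1-\eta)n^{-1/s}\big),
\end{gather*}
uniformly in $\eta$.
\end{cor}

For example, the largest cube which can be $\eps$-shattered by an average of ternary relations has side $\Theta(\eps^{-2})$ if their $VC_2$ dimension is at most one, and $\Theta(\eps^{-3})$ if it is at most two. For a general shape we need not know the order of $z(n)$ in order to compare the two problems.

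\begin{cor}
\label{cor:Equivalence}
Let $k\geq2$, $0\leq\eta<1$ and $\gamma>0$. Then the following are equivalent:
\begin{enumerate}
\item $\eps_{\bar s}(n,\eta)=\eta+O(n^{-1/\gamma})$.
\item $\ex(n,K_{\bar s})=O(n^{k-1/\gamma})$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (ii) is equivalent to $z(n)=O(n^{k-1/\gamma})$, so it follows from (i) by the lower bound in Theorem~\ref{thm:Main}.

Conversely, assume (ii). If $k=s_1=2$ then $\gamma\geq2$ by Fact~\ref{fct:Zarankiewicz}(ii), and the first upper bound in Theorem~\ref{thm:Main} gives (i). Otherwise $\gamma>\mu\geq2$ by Fact~\ref{fct:Zarankiewicz}(iii) and Lemma~\ref{lem:Density}. Since $\rho_\gamma(n)=O(n^{-1/\gamma})$, the second upper bound gives (i).
\end{proof}

The two bounds in Theorem~\ref{thm:Main} also agree, up to a constant, at every $n$ where $z(n)/n^{k-1/\gamma}$ is at least as large as all its earlier values, for a fixed $\gamma>\max(2,\mu)$. For $4\times4$ boxes, say, we have $\mu=5/2$ and $z(n)=\Omega(n^{5/3})$, so taking $5/2<\gamma<3$ we see that this happens infinitely often. We have not been able to dispense with such regularity of $z$ altogether.

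\begin{qst}
For $k\geq2$, is $\eps_{\bar s}(n,0)=O\big(z(n)/n^k\big)$ for every shape $\bar s$?
\end{qst}

\section{Randomised theories}
\label{sec:Theories}

Let $T$ be a classical or continuous theory. We only need the following description of $T^R$, for which see \cite[Section~5]{BY} and \cite{BYK}. The types of $T^R$ in a given finite tuple of variables are the regular Borel probability measures on the corresponding type space of $T$. For each formula $\varphi$ of $T$ there is a predicate $\bE[\varphi]$, whose value at such a type is the integral of $\varphi$. In this language $T^R$ eliminates quantifiers. Classical formulae are identified with their characteristic functions.

\begin{thm}
\label{thm:Theories}
Let $0\leq\eta<1$, and let $\varphi(\bar x_1,\ldots,\bar x_k,\bar y)$ be $(\bar s,\eta)$-dependent in every model of $T$. If $\bE[\varphi]$ $\eps$-shatters a cube of side $n$ in a model of $T^R$, then
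\begin{gather*}
\eps\leq\eps_{\bar s}(n,\eta)\leq\eta+C_{\bar s}(1-\eta)\,n^{-1/\max(2,s)}.
\end{gather*}

Conversely, there are a classical theory $T$ and a formula $\varphi$, which is $(\bar s,0)$-dependent in all models of $T$, such that for every $n$ the predicate $\bE[\varphi]$ shatters a cube of side $n$ with gap $z(n)/n^k$ in some model of $T^R$.
\end{thm}
\begin{proof}
Let $\bar a_{i,j}$, for $i\leq k$ and $j\leq n$, form the sides of the cube, and let $\bar b_\sigma$ be the witnesses. Their joint type is a probability measure on the space $\Omega$ of types of $T$ in variables $\bar x_{i,j},\bar y_\sigma$. For $\omega\in\Omega$ and $(j_1,\ldots,j_k)\in U$, let $\varphi_\omega(j_1,\ldots,j_k,\sigma)$ be the value of $\varphi(\bar x_{1,j_1},\ldots,\bar x_{k,j_k},\bar y_\sigma)$ at $\omega$.

This is a measurable family whose expectation $\eps$-shatters $U$. Each $\omega$ is realised in a model of $T$, and along each side of an evenly shattered box of indices the realising tuples must be distinct. Hence each $\varphi_\omega$ is $(\bar s,\eta)$-dependent, and Theorem~\ref{thm:Main} applies.

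For the converse, consider the structure having $k$ sorts $\mathbb Z/n\mathbb Z$ and one sort for the subsets of their product, with the single relation $\varphi(x,y)\Longleftrightarrow x\in y\cap Z$. Here $Z$ is free of size $z(n)$. Let $T$ be the theory of the disjoint union of these structures over all $n$. A shattered box would lie in one of the sets $Z$, so no $\bar s$-box is shattered, and this is a first order property.

Fix $n$, and let $\omega$ be uniform in $(\mathbb Z/n\mathbb Z)^k$. Consider the random elements $j-\omega_i$ of the $i$th sort and $y-\omega$ of the last sort. The law of their joint type is a type of $T^R$. In any realisation of it, $\bE[\varphi]$ takes at the tuple indexed by $(x,y)$ the value $z(n)/n^k$ if $x\in y$, and $0$ otherwise.
\end{proof}

If $T$ is $k$-dependent then, by compactness, every formula satisfies the hypothesis of Theorem~\ref{thm:Theories} for every $\eta>0$ and some $\bar s$. All atomic formulae of $T^R$ are then $k$-dependent. Since $k$-dependence is preserved by continuous combinations and uniform limits \cite{BY,CT}, quantifier elimination shows that $T^R$ is $k$-dependent. We thus recover the preservation theorems of Ben Yaacov, for $k=1$, and of Chernikov and Towsner.

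\end{document}
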